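\documentclass[11pt]{llncs}

\usepackage{boxedminipage}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}

\def\C{\mathcal{C}}
\def\restr{|}
\def\bs{\setminus}

\title{Using Greedy Extensions for Recoloring\\ $(k-2)$-Connected Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Bonsma and Paulusma proved that one can decide in polynomial time whether two $k$-colorings of a $(k-2)$-connected chordal graph are linked by a sequence of single-vertex recolorings, even if $k$ is part of the input. Their proof uses dynamic programming with contracted solution graphs over a tree decomposition. We give a short and elementary proof. We add the vertices one by one and recolor each new vertex only when this is forced. A cancellation argument shows that this classical greedy procedure never rejects a YES-instance, and a comparison of two vertices shows that its sequences stay short. The algorithm runs in $O(n^3)$ time. If the graph has a clique of size~$k$, then it finds a shortest recoloring sequence whenever one exists.
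\end{abstract}

\section{Introduction}\label{sec:intro}

In a reconfiguration problem we are given two solutions of a search problem, and we ask whether small changes can turn one into the other without losing feasibility on the way; see the surveys~\cite{He13,Ni18}. For graph coloring, the standard change is to give one vertex a new color. This defines the {\em $k$-color graph} $\C_k(G)$ of a graph~$G$. Its nodes are the proper $k$-colorings of $G$, and its edges join the colorings that disagree on a single vertex. We study the following problem.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{$\C_k$-Reachability}\\[2pt]
\begin{tabular}{ r p{0.8\textwidth}}
\textit{~~~~Instance:} & a graph $G$ and $k$-colorings $\alpha$, $\beta$ of $G$.\\
\textit{Question:} & do $\alpha$ and $\beta$ lie in one component of $\C_k(G)$?
\end{tabular}
\end{boxedminipage}
\end{center}

The problem is solvable in polynomial time for $k\le 3$~\cite{CHJ11} and PSPACE-complete for each $k\ge 4$~\cite{BC09}. Hatanaka, Ito and Zhou~\cite{HIZ19} showed that it stays PSPACE-complete on chordal graphs when $k$ is a large enough constant. They also gave polynomial-time algorithms for several subclasses, including split graphs and trivially perfect graphs. The subject of this paper is the theorem of Bonsma and Paulusma~\cite{BP19} that {\sc $\C_k$-Reachability} is solvable in polynomial time on $(k-2)$-connected chordal graphs, where $k$ may be part of the input.

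The only earlier proof that we know of is the one in~\cite{BP19}. It introduces contracted solution graphs and derives rules for computing them along a nice tree decomposition. It then shows that each of these graphs is either color-complete or a forest with an injectivity property. As the forests can be exponentially large, the algorithm stores only one path in each, and a weight function is used to bound the length of that path. Each of these stages treats forget, introduce and join nodes separately.

\subsection{Aims and Methodology}

Our aim is to prove the same theorem (Theorem~\ref{thm:main} below) by working with recoloring sequences directly. The only outside result that we use is that chordal graphs have perfect elimination orderings starting at any given clique, and that these can be found quickly.

If $G$ has no clique of size~$k$, then the answer is always YES. Otherwise we start from such a clique, which can never be recolored, and add the other vertices one at a time. By the connectivity assumption, each new vertex $v$ is attached to a clique $S$ of size at least $k-2$. Hence, at any moment when a vertex of $S$ changes color, at most one color is possible for~$v$. We insert just the steps that are needed to give $v$ these colors, and answer NO if some required color does not exist.

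Two things must be proved. First, a failure must not be due to a poor choice made earlier. This follows from our key lemma (Lemma~\ref{lem:key}): a shortest sequence never recolors $v$ twice while the colors on $S$ stay fixed. Second, the sequence must not grow too fast. This holds because an older vertex is adjacent to all of~$S$, and that vertex is forced to take the same colors as~$v$ (Lemma~\ref{lem:length}).

\subsection{Relation to Earlier Methods}

Extending a recoloring sequence to one more vertex is a standard technique, due to Dyer et al.~\cite{DFFV06} and to Cereceda, van den Heuvel and Johnson~\cite{CHJ08}. A greedy version was analyzed by Bousquet and Perarnau~\cite{BPe16}, and on chordal graphs in~\cite{BBH21,WL25}. These papers have enough colors for the extension to succeed every time. Our contribution is to show that it is an exact decision procedure in a setting where it can fail.

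The idea that one recoloring step determines the colors of nearby vertices underlies the algorithms for $3$-colorings~\cite{CHJ11,JKKPP16} and Wrochna's algorithm for homomorphisms to square-free graphs~\cite{Wr20}. The cancellation in Lemma~\ref{lem:key} is similar in spirit to his reduction of walks. The restriction of our sequence to a clique plays the role of the path stored in~\cite{BP19}, and the increase by two in Lemma~\ref{lem:length} parallels the increase of the path weight there. We use no lemma from any of these papers.

\section{Preliminaries}\label{s-pre}

All graphs are finite and simple, and $n$ is the number of vertices of~$G$. A graph is {\em chordal} if all its induced cycles are triangles. It is {\em $\ell$-connected} if it has more than $\ell$ vertices and stays connected whenever fewer than $\ell$ vertices are deleted. A {\em $k$-clique} is a clique with $k$ vertices. A {\em $k$-coloring} maps the vertices to $\{1,\ldots,k\}$ so that adjacent vertices get different colors. We assume that $k\ge 3$. (For $k\le 2$, two $k$-colorings are connected in $\C_k(G)$ exactly when they agree on all non-isolated vertices.)

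A {\em recoloring sequence} is a walk $R=\gamma_0,\ldots,\gamma_p$ in $\C_k(G)$. Its {\em step}~$t$ leads from $\gamma_{t-1}$ to~$\gamma_t$, and is written $(x,c)$ if it gives vertex $x$ the new color~$c$. We store $R$ as its list of steps. For $X\subseteq V(G)$, a {\em step on $X$} is a step that recolors a vertex of~$X$, and $R\restr_X$ is the list of these steps. A recoloring sequence has no step on a $k$-clique, since each vertex of such a clique has all other $k-1$ colors in its neighborhood.

Given an ordering $v_1,\ldots,v_n$ of $V(G)$, we write $G_i=G[\{v_1,\ldots,v_i\}]$, and we let $N^-(v)$ be the set of neighbors of $v$ that precede~$v$. The ordering is {\em perfect} if every set $N^-(v)$ is a clique (so it is a perfect elimination ordering read backwards).

\begin{propo}[\cite{TY84}]\label{propo:mcs}
Given a chordal graph $G$ and a possibly empty clique $Q$ of $G$, a perfect ordering that starts with the vertices of $Q$ can be found in linear time.
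\end{propo}

Indeed, maximum cardinality search repeatedly picks a vertex with the most neighbors among those already picked. On a chordal graph this gives a perfect ordering however ties are broken~\cite{TY84}, and ties can be broken so that $Q$ comes first. Every clique lies in $N^-(v)\cup\{v\}$, where $v$ is its last vertex. So a perfect ordering also yields a largest clique.

\section{The Extension Rule}\label{s-rule}

Let $\alpha$ and $\beta$ be $k$-colorings of a graph $H$, and let $v$ be a vertex whose neighborhood $S$ is a clique. Let $R$ be a recoloring sequence for $H-v$ from the restriction of $\alpha$ to that of~$\beta$.

Suppose that $R$ has $m$ steps on $S$, and let $\sigma_0,\ldots,\sigma_m$ be the successive colorings of~$S$. These steps cut $R$ into {\em phases} $0,\ldots,m$, where $S$ is colored by $\sigma_j$ during phase~$j$. (A phase may contain no steps.) A color is {\em free} for the $j$-th step on $S$ if neither $\sigma_{j-1}$ nor $\sigma_j$ uses it. As $S$ is a clique, these two colorings use $|S|+1$ colors together. Hence
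\begin{equation}\label{eq:free}
\mbox{every step on $S$ has exactly $k-1-|S|$ free colors.}
\end{equation}
Note that a vertex adjacent to all of $S$ must have a free color during each step on~$S$.

\medskip
\noindent
{\bf Extension rule.} If some step on $S$ has no free color, then the rule {\em fails}. Otherwise, do the following.
\begin{itemize}
\item Let $c_0=\alpha(v)$ and $c_{m+1}=\beta(v)$. For $1\le j\le m$, let $c_j$ be a free color for the $j$-th step on~$S$.
\item For every $j\in\{0,\ldots,m\}$ with $c_j\ne c_{j+1}$, insert the step $(v,c_{j+1})$ at the start of phase~$j$.
\end{itemize}

\begin{lem}[Extend]\label{lem:extend}
If the rule does not fail, then it produces a recoloring sequence for $H$ from $\alpha$ to~$\beta$.
\end{lem}

\begin{proof}
While $S$ is colored by $\sigma_j$, the color of $v$ is $c_j$ or $c_{j+1}$, and $\sigma_j$ uses neither of these. The final color of $v$ is $c_{m+1}=\beta(v)$.
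\qed
\end{proof}

This already gives the following known fact (see~\cite{BJLPP14,CHJ08}).

\begin{corol}\label{cor:noclique}
If a chordal graph $G$ has no $k$-clique, then any two $k$-colorings of $G$ are joined by a recoloring sequence.
\end{corol}

\begin{proof}
Start with the empty graph and apply the rule to each vertex of a perfect ordering in turn. We always have $|S|\le k-2$, so by~(\ref{eq:free}) the rule never fails.
\qed
\end{proof}

\section{Recoloring Chordal Graphs}\label{sec:chordal}

Throughout this section, $G$ is a $(k-2)$-connected chordal graph with $k$-colorings $\alpha$ and~$\beta$. By Corollary~\ref{cor:noclique} we may assume that $G$ has a $k$-clique~$Q$. We fix a perfect ordering $v_1,\ldots,v_n$ with $Q=\{v_1,\ldots,v_k\}$.

\subsection{The Structure of Shortest Recoloring Sequences}

The connectivity of $G$ is needed only for the next lemma.

\begin{lem}\label{lem:order}
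Let $v\notin Q$ and $S=N^-(v)$. Then $|S|\ge k-2$. If $|S|=k-2$, then some vertex $u\notin S$ that precedes $v$ is adjacent to all of~$S$.
\end{lem}

\begin{proof}
Suppose that $|S|<k-2$. Then $G-S$ is connected, so we can take a shortest path in $G-S$ from $v$ to a vertex $q\in Q\bs S$. Consider the vertex of this path that comes last in the ordering. It is not~$q$, which precedes~$v$. It is not an inner vertex, as its two neighbors on the path would then be adjacent. So it is~$v$. But then the neighbor of $v$ on the path belongs to~$S$, a contradiction.

Now let $|S|=k-2$, and let $w$ be the last vertex of~$S$. Then $S$ is contained in $Q$ if $w\in Q$, and in $N^-(w)\cup\{w\}$ otherwise. In both cases this is a clique of at least $k-1$ vertices that all precede~$v$, and we choose $u$ in it outside~$S$.
\qed
\end{proof}

No vertex of $Q$ can ever be recolored. So Lemma~\ref{lem:order} shows that for every vertex $x$ that is recolored in some sequence,
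\begin{equation}\label{eq:two}
\mbox{any $k$-coloring of the clique $N^-(x)$ leaves at most two colors unused.}
\end{equation}
We can now prove the key lemma.

\begin{lem}\label{lem:key}
Let $P$ be a shortest recoloring sequence from $\alpha$ to~$\beta$. Between any two steps of $P$ that recolor the same vertex~$v$, there is a step on $N^-(v)$.
\end{lem}

\begin{proof}
Let $P=\gamma_0,\ldots,\gamma_p$. Among all counterexamples, choose a vertex $v$ and steps $s<t$ with $t-s$ minimum. Call the steps $s+1,\ldots,t-1$ {\em intermediate}. No intermediate step recolors a vertex of $N^-(v)$, and by minimality none recolors~$v$. Hence, by~(\ref{eq:two}), step $s$ changes the color of $v$ from some $a$ to some~$b$, and step $t$ changes it back to~$a$. In particular,
\begin{equation}\label{eq:a}
\mbox{neither $\gamma_s$ nor $\gamma_{t-1}$ uses color $a$ on $v$ or on a neighbor of $v$.}
\end{equation}

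If no intermediate step recolors a neighbor of~$v$, then we can delete steps $s$ and $t$ and let $v$ keep color~$a$. This gives a shorter sequence, which is impossible.

So some neighbors of $v$ are recolored by intermediate steps. Let $w$ be the one that comes first in the vertex ordering. As $w\notin N^-(v)$, we have $v\in N^-(w)$. Since $N^-(w)$ is a clique, it consists of $v$ and of neighbors of $v$ that precede~$w$. By the choice of~$w$, no intermediate step changes the coloring of $N^-(w)$. By the minimality of $t-s$, exactly one intermediate step recolors~$w$, and so $\gamma_s(w)\ne\gamma_{t-1}(w)$. Together with~(\ref{eq:a}), this shows that $a$, $\gamma_s(w)$ and $\gamma_{t-1}(w)$ are three distinct colors, none of which is used by $\gamma_s$ on $N^-(w)$. This contradicts~(\ref{eq:two}).
\qed
\end{proof}

\subsection{An Efficient Algorithm}

The algorithm builds, for $i=k,\ldots,n$, a recoloring sequence $R_i$ for $G_i$ from the restriction of $\alpha$ to that of~$\beta$.
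\begin{enumerate}
\item If $\alpha$ and $\beta$ differ on~$Q$, answer NO. Otherwise let $R_k$ be the sequence without steps.
\item For $i=k+1,\ldots,n$, obtain $R_i$ from $R_{i-1}$ by the extension rule with $H=G_i$, $v=v_i$ and $S=N^-(v_i)$. If the rule fails, answer NO.
\item Answer YES.
\end{enumerate}
By~(\ref{eq:free}) and Lemma~\ref{lem:order}, every step on $S$ has at most one free color. So the algorithm has no choice for the colors~$c_j$.

\medskip
\noindent
{\it Example 1.} Let $k=3$, and let $G$ consist of the triangles $v_1v_2v_3$ and $v_6v_7v_8$, joined by the path $v_3v_4v_5v_6$. Let $\alpha=(1,2,3,1,2,3,1,2)$ and $\beta=(1,2,3,2,1,3,1,2)$. Then $R_4$ is the single step $(v_4,2)$, and $R_5$ is $(v_5,3),(v_4,2),(v_5,1)$. In $R_6$, vertex $v_6$ has the successive colors $3,1,2,3$. So the rule fails at~$v_8$, and the answer is NO, although $\alpha$ and $\beta$ agree on both triangles.

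\medskip
\noindent
We first show that, on every clique, the algorithm reproduces the steps of a shortest sequence.

\begin{lem}\label{lem:correct}
Suppose that a recoloring sequence from $\alpha$ to $\beta$ exists, and let $P$ be a shortest one. Then the algorithm does not answer NO, and $R_i\restr_K=P\restr_K$ for every $i\in\{k,\ldots,n\}$ and every clique $K$ of~$G_i$.
\end{lem}

\begin{proof}
We use induction on~$i$. As $P$ has no step on~$Q$, the sequence $R_k$ is defined and has the required property.

Let $i>k$, $v=v_i$ and $S=N^-(v)$. By induction, $P\restr_S=R_{i-1}\restr_S$. So $P$ makes the same $m$ steps on $S$ as $R_{i-1}$, and these also cut $P$ into phases $0,\ldots,m$. When $P$ makes the $j$-th of these steps, $v$ has a free color. Hence the rule does not fail, and this color is~$c_j$. Thus in~$P$, for $0\le j\le m$, vertex $v$ enters phase $j$ with color $c_j$ and leaves it with color~$c_{j+1}$. By Lemma~\ref{lem:key}, it is recolored at most once in that phase. So phase $j$ of $P$ has the single step $(v,c_{j+1})$ on $v$ if $c_j\ne c_{j+1}$, and no step on $v$ otherwise. The same is true of~$R_i$.

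This proves the claim for the clique $S\cup\{v\}$ and its subsets. Every other clique of $G_i$ lies in $G_{i-1}$, where $R_i$ has the same steps as~$R_{i-1}$.
\qed
\end{proof}

Next we bound the lengths of the sequences, for YES-instances and NO-instances alike.

\begin{lem}\label{lem:length}
Every sequence $R_i$ built by the algorithm recolors each vertex at most $2(i-k)$ times.
\end{lem}

\begin{proof}
This is clear for $i=k$. For $i>k$, by induction we only need to consider $v=v_i$. Let $S=N^-(v)$. If $R_{i-1}$ has no step on~$S$, then $v$ is recolored at most once. Otherwise $|S|=k-2$, since the rule did not fail. Let $u$ be the vertex given by Lemma~\ref{lem:order}. At the $j$-th step of $R_{i-1}$ on~$S$, vertex $u$ has a free color, which must be~$c_j$. So if $v$ is recolored in a phase $j$ with $1\le j\le m-1$, then so is~$u$. Allowing for phases $0$ and~$m$, we see that $v$ is recolored at most two more times than~$u$, and hence at most $2(i-1-k)+2$ times.
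\qed
\end{proof}

We can now prove the theorem of Bonsma and Paulusma, with an explicit running time.

\begin{thm}\label{thm:main}
Given an integer $k$, a $(k-2)$-connected chordal graph $G$ on $n$ vertices and two $k$-colorings $\alpha$ and $\beta$ of~$G$, one can decide in $O(n^3)$ time whether $\alpha$ and $\beta$ are joined by a path in $\C_k(G)$.
\end{thm}

\begin{proof}
Use Proposition~\ref{propo:mcs} to find a largest clique~$Q$. If $|Q|<k$, answer YES, which is correct by Corollary~\ref{cor:noclique}. Otherwise $|Q|=k$. Find a perfect ordering that starts with~$Q$, and run the above algorithm. An answer YES is correct by Lemma~\ref{lem:extend}, and an answer NO is correct by Lemma~\ref{lem:correct}.

By Lemma~\ref{lem:length}, every $R_i$ has at most $2n^2$ steps. The extension rule is applied fewer than $n$ times, and each application is one scan of such a list. During the scan, the free color of a step is found in constant time by maintaining the sum of the colors on~$S$. So the total time is $O(n^3)$, whatever the value of~$k$.
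\qed
\end{proof}

\noindent
{\bf Remark 1.} Apply Lemma~\ref{lem:correct} to the cliques of size one. It shows that in a YES-instance with a $k$-clique, $R_n$ gives every vertex the same succession of colors as any shortest sequence does. So $R_n$ is itself a shortest recoloring sequence, and every component of $\C_k(G)$ has diameter at most $2n^2$.

\section{Discussion}\label{s-discussion}

Bonsma and Paulusma~\cite{BP19} left open whether their result carries over to list colorings, where each vertex $v$ may only use colors from a given set $L(v)\subseteq\{1,\ldots,k\}$. Our proof shows that it does when $G$ has a $k$-clique. Let $P$ be shortest among the sequences from $\alpha$ to $\beta$ that respect the lists. The shortening in Lemma~\ref{lem:key} only lets a vertex keep a color that it already has, so that lemma holds for~$P$. The proof of Lemma~\ref{lem:correct} uses the minimality of $P$ only through Lemma~\ref{lem:key}. Hence a sequence respecting the lists exists if and only if the algorithm answers YES and $R_n$ respects the lists.

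Without a $k$-clique there is no fixed place to start from, and our argument gives neither shortest sequences nor the list version. It also does not extend to lower connectivity. If a vertex has only $k-3$ earlier neighbors, then each step on them has two free colors, and the extension is no longer forced. In particular, we do not settle the question from~\cite{BP19} on the complexity of {\sc $\C_4$-Reachability} for chordal graphs with cut vertices.

\begin{thebibliography}{99}

\bibitem{BBH21}
V.~Bartier, N.~Bousquet, and M.~Heinrich.
Recoloring graphs of treewidth~2.
{\em Discrete Mathematics}, 344:112553, 2021.

\bibitem{BJLPP14}
M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel, and D.~Paulusma.
Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs.
{\em Journal of Combinatorial Optimization}, 27:132--143, 2014.

\bibitem{BC09}
P.~Bonsma and L.~Cereceda.
Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances.
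{\em Theoretical Computer Science}, 410:5215--5226, 2009.

\bibitem{BP19}
P.~Bonsma and D.~Paulusma.
Using contracted solution graphs for solving reconfiguration problems.
{\em Acta Informatica}, 56:619--648, 2019. arXiv:1509.06357.

\bibitem{BPe16}
N.~Bousquet and G.~Perarnau.
Fast recoloring of sparse graphs.
{\em European Journal of Combinatorics}, 52:1--11, 2016.

\bibitem{CHJ08}
L.~Cereceda, J.~van~den Heuvel, and M.~Johnson.
Connectedness of the graph of vertex-colourings.
{\em Discrete Mathematics}, 308:913--919, 2008.

\bibitem{CHJ11}
L.~Cereceda, J.~van~den Heuvel, and M.~Johnson.
Finding paths between 3-colorings.
{\em Journal of Graph Theory}, 67:69--82, 2011.

\bibitem{DFFV06}
M.~Dyer, A.~D. Flaxman, A.~M. Frieze, and E.~Vigoda.
Randomly coloring sparse random graphs with fewer colors than the maximum degree.
{\em Random Structures \& Algorithms}, 29:450--465, 2006.

\bibitem{HIZ19}
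T.~Hatanaka, T.~Ito, and X.~Zhou.
The coloring reconfiguration problem on specific graph classes.
{\em IEICE Transactions on Information and Systems}, E102-D:423--429, 2019.

\bibitem{He13}
J.~van~den Heuvel.
The complexity of change.
In {\em Surveys in Combinatorics 2013}, pages 127--160. Cambridge University Press, 2013.

\bibitem{JKKPP16}
M.~Johnson, D.~Kratsch, S.~Kratsch, V.~Patel, and D.~Paulusma.
Finding shortest paths between graph colourings.
{\em Algorithmica}, 75:295--321, 2016.

\bibitem{Ni18}
N.~Nishimura.
Introduction to reconfiguration.
{\em Algorithms}, 11(4):52, 2018.

\bibitem{TY84}
R.~E. Tarjan and M.~Yannakakis.
Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs.
{\em SIAM Journal on Computing}, 13:566--579, 1984.

\bibitem{WL25}
Y.~Wang and M.~Lu.
Linear recoloring diameter of degenerate chordal graphs and bounded treewidth graphs.
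arXiv:2509.15456, 2025.

\bibitem{Wr20}
M.~Wrochna.
Homomorphism reconfiguration via homotopy.
{\em SIAM Journal on Discrete Mathematics}, 34:328--350, 2020.

\end{thebibliography}

\end{document}
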